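\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\bd}{\mathbf d}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Kl}{\operatorname{Kl}_3}

\begin{document}

\title{Many Primes in Tuples of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $\kappa<21/80$, then every set of $h\ge h_0(\kappa)$ integers in $[1,N]$ has a translate by some $n\in(N,2N]$ containing at least $\kappa\log h$ primes. No further relation between $h$ and $N$ is required. In particular, if $p_n$ is the $n$th prime,
$$
\liminf_{n\to\infty}\frac{p_{n+m}-p_n}{\sqrt{\log p_n}}=0
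\qquad\text{with } m=\lfloor\tfrac18\log\log p_n\rfloor .
$$
These statements come from a sharper inequality, which also improves on the mean value when $h$ is much larger than $\log N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p_n$ be the $n$th prime. Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} showed that
\begin{equation}\label{gpy}
\liminf_{n\to\infty}\frac{p_{n+1}-p_n}{\sqrt{\log p_n}\,(\log\log p_n)^2}<\infty ,
\end{equation}
by means of a sieve whose dimension grows with the primes. For sieves of fixed dimension much more is now known. Put $H_m=\liminf(p_{n+m}-p_n)$. Zhang \cite{Zh} proved that $H_1$ is finite, and Maynard \cite{May1} and Tao proved this for every $H_m$. Polymath \cite{P2} obtained $H_1\le246$, Stadlmann \cite{St2} obtained $H_1\le 240$, and further reductions have been announced (see \cite{Le}). For large $m$, Maynard's bound $H_m\ll m^3e^{4m}$ was improved in \cite{P2}, \cite{BI} and \cite{St1}, the last of which gives $H_m\ll e^{3.8075m}$.

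In all these bounds $m$ is fixed before $n$ tends to infinity. They therefore do not say how many primes can be found in an interval of the length occurring in \eqref{gpy}. The best result on that question is due to Maynard \cite[Theorem 3.2]{May2}: for all large $y$ and $N$, some interval of length $y$ starting in $[N,2N]$ contains $c\log y$ primes, where $c>0$ is small and unspecified. His proof uses tuples of size at most $(\log N)^{1/5}$. Even with level of distribution $1/2$ and optimal weights of the same kind, it would not give more than $(\frac1{20}+o(1))\log\log N$ primes. We remove the restriction on the size of the tuple, and at the same time go beyond level $1/2$.

\begin{theorem}\label{T1}
Let $C>80/21=3.8095\ldots$ and $m\ge m_0(C)$. For every $N\ge e^{Cm}$ there are primes $p_n,\dots,p_{n+m}$ in $(N,3N]$ with
\begin{equation}
p_{n+m}-p_n\le e^{Cm}.
\end{equation}
\end{theorem}

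Thus some interval of length $\log N$ in $(N,3N]$ holds $(\frac{21}{80}-o(1))\log\log N$ primes. The two primes in \eqref{gpy} can be replaced by $(\frac{21}{160}-o(1))\log\log p_n$ primes. The choice $C=3.81$, $m=\lceil\frac18\log\log 3N\rceil$ gives the formula in the abstract.

The gain lies in the uniformity. We do not improve the bounds for $H_1$, and for fixed $m$ Stadlmann's exponent $3.8075$, which uses a minorant of the primes, is slightly smaller than $80/21$. The expected maximum for intervals of length $y\le\log N$ is about $y/\log y$ primes \cite{GL}. We have not been able to exceed the order $\log y$ in that range.

\bigskip

Our main results, Theorems \ref{T2} and \ref{T3}, concern arbitrary sets of shifts and are stated in Section 2. Section 3 describes the method and its sources. The proofs rest on a construction of sieve weights, Theorem \ref{T4}, and on a distribution estimate, Theorem \ref{T5}, both formulated in Section 4. After quoting some known results in Section 5, we prove Theorem \ref{T4} in Sections 6 and 7, and Theorem \ref{T5} in Sections 8 to 11. The two are combined in Section 12.

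\subsection*{Notation}
The letter $p$ denotes a prime, $\log_2N=\log\log N$, and $\gamma$ is Euler's constant. We put $\theta(n)=\log n$ for prime $n$ and $\theta(n)=0$ otherwise. The indicator of a statement $S$ is $[S]$, and $\omega(n)$ is the number of prime factors of $n$. We write $e(t)=e^{2\pi it}$ and $e_q(a)=e(a/q)$. In a summation, $n\sim X$ means $X\le n<2X$, and an asterisk restricts to primitive characters. Implied constants may depend on the fixed parameters, except that those in $O(\varepsilon)$ and $O(\delta)$ are absolute.

\section{Arbitrary sets of shifts}

Let $\A\subseteq[1,N]$ be a set of $h$ integers, and let
\[
\pi_\A(n)=|\{a\in\A:\ n+a\text{ is prime}\}|.
\]
The result behind \eqref{gpy} is \cite[Theorem 2]{GPY}. Under a hypothesis on exceptional zeros, it gives $\pi_\A(n)\ge2$ for some $n\in[N,2N]$ once $h\ge C\sqrt{\log N}\log_2^2N$. Maynard's work \cite[Theorem 3.1]{May2}, applied to a suitable subset of $\A$, gives $\pi_\A(n)\gg\log h$ with the limitation described above. We prove the following unconditional result.

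\begin{theorem}\label{T2}
Let $0<\kappa<21/80$. There are $h_0$ and $c>0$, depending only on $\kappa$, such that for $h\ge h_0$
\begin{equation}\label{main1}
\max_{N<n\le2N}\pi_\A(n)\ge\kappa\log h .
\end{equation}
If moreover $h\le\exp((\log N)^c)$, then
\begin{equation}\label{main2}
\max_{N<n\le2N}\sum_{a\in\A}\theta(n+a)\ge
\Big(\sqrt h+\sqrt{\kappa\log N\,\log\min(h,\log N)}\Big)^2 .
\end{equation}
\end{theorem}

The sum in \eqref{main2} has mean value about $h$, and its standard deviation in Cram\'er's model is about $\sqrt{h\log N}$. For $h\ge\log N$ in the stated range, every set therefore has a translate exceeding the mean by $2\sqrt{\kappa\log_2N}$ such standard deviations. For long intervals larger irregularities are known from Maier's method \cite{Mai}, but we know of no earlier result of this strength for general sets.

Call $\A$ \emph{admissible} if it omits a residue class modulo every prime. For such sets the first term can be increased.

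\begin{theorem}\label{T3}
Let $0<\kappa<21/80$ and $0<\kappa_0<e^\gamma$. There are $h_0$ and $c>0$, depending only on $\kappa$ and $\kappa_0$, such that for admissible $\A$ with $h_0\le h\le\exp((\log N)^c)$,
\begin{equation}
\max_{N<n\le2N}\pi_\A(n)\ge
\bigg(\sqrt{\frac{\kappa_0h\log_2N}{\log N}}+\sqrt{\kappa\log\min(h,\log N)}\bigg)^2 .
\end{equation}
\end{theorem}

We give two examples. Fix $\lambda>0$, put $y=\lambda\log N\log_2N$, and let $\A$ consist of the primes in $(2y/\log y,y]$. Then
\[
\max_{N<n\le2N}\big(\pi(n+y)-\pi(n)\big)\ge
\Big(\sqrt{e^\gamma\lambda}+\sqrt{21/80}-o(1)\Big)^2\log_2N .
\]
This has the shape of the bound $\liminf(p_{n+m}-p_n)/\log p_n\le e^{-\gamma}(\sqrt m-1)^2$ proved for fixed $m$ in \cite{GPY3}, with $\sqrt{\kappa\log_2N}$ in the place of $1$.

Next take $\A=\{N-2^j:\ 2\le2^j<N\}$ with $N$ an integer. Since
\[
\big(\sqrt{e^\gamma/\log2}+\sqrt{21/80}\big)^2>4.47,
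\]
infinitely many $n$ have more than $4.47\log_2n$ representations as $p+2^j$. Erd\H os \cite{Er} proved this with an unspecified constant.

\section{Remarks on the method}

As usual, we look for a weight $w(n)\ge0$ under which $\sum_a\theta(n+a)$ has a large average. Two difficulties appear when the dimension of the sieve is nearly $\log N$.

The first is the evaluation of the main terms. Our weight is the square of a sum over subsets of $\A$, as in \cite{GPY}, but the subsets have varying sizes. Their elements carry separate divisors spread over many scales, which is the idea of Maynard and Tao. (Related weights are used in \cite{OAI} to produce large gaps.) We build the divisor sums from exactly orthogonal functions. The small primes then enter only through the ratio of two consecutive factorial moments. That ratio is bounded below by the argument used for the singular series in \cite[Section 14]{GPY}.

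The second difficulty is that the weight involves far too many residue classes for a saving of $\exp(-c\sqrt{\log N})$ in the Bombieri--Vinogradov theorem to be of use. For characters of small conductor we avoid this loss altogether. Since $w\ge0$, no character coefficient of $w$ exceeds the principal one, and Gallagher's prime number theorem is enough. An exceptional character is removed by omitting one prime from the sieve, as in \cite{BFM} and \cite{May2}.

For large conductors we need a power saving. We prove such a version of Stadlmann's theorem \cite[Theorem 1]{St1}, which as published saves a power of the logarithm. The exponent $21/40$ and the key idea of Section 10 are hers. The rest of Sections 8 to 11 adapts the arguments of Zhang \cite{Zh} and Polymath \cite{P1}. Removing small conductors to obtain power savings in the dispersion method is a device of Drappeau \cite{Dr}.

We now fix the parameters. Let $0<\vartheta,\delta<1$ and $0<\kappa<\vartheta/2$, and let $\varepsilon>0$ be sufficiently small in terms of $\kappa$ and $\vartheta$. Put
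\begin{equation}\label{par}
\begin{gathered}
L=\log N,\qquad k=\min(h,L),\qquad z=\exp(L^\varepsilon),\\
Q_0=\exp(L^{1-\varepsilon/2}),\qquad K=\exp(L^{1-2\varepsilon/3}),\qquad
\mathcal E=\exp(-L^{\varepsilon/3}).
\end{gathered}
\end{equation}
We assume that
\begin{equation}\label{range}
h_0\le h\le\exp(L^{\varepsilon/4}),
\end{equation}
where $h_0$ is large in terms of all the fixed parameters. Then $N$ and $k$ are large too.

If there is an exceptional character for $Q_0$ in the sense of Lemma \ref{gal} below, let $B$ be the largest prime factor of its conductor. Then $B\gg\log L$. Otherwise let $B=1$. Define
\[
\Pi=\prod_{p\le N^\delta,\ p\ne B}p,\qquad P=\prod_{p\le z,\ p\ne B}p,\qquad
V=\frac{\varphi(P)}P\asymp L^{-\varepsilon}.
\]
Let $\E$ denote the average over $n\bmod\Pi$, and $\E_a$ the average over those $n\bmod\Pi$ with $(n+a,\Pi)=1$. Finally let $W$ and $b_0$ satisfy
\begin{equation}\label{W}
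W\mid P,\qquad W\le\exp(L^{1-\varepsilon}),\qquad (b_0+a,W)=1\quad(a\in\A),
\end{equation}
and put $h^*=hW/\varphi(W)$. The choice $W=1$ is always allowed.

\section{The two main tools}

\begin{theorem}\label{T4}
Under the assumptions of Section 3 there are probability measures $\nu_p$ on $\mathbb Z/p\mathbb Z$, for $p\mid\Pi$, and a function $w\ge0$ of the form
\begin{equation}\label{shape}
w=\sum_{q\mid\Pi,\ q\le N^\vartheta}F_q,\qquad F_q\text{ of period }q,\qquad
|F_q(n)|\le K\prod_{p\mid q}\nu_p(n),
\end{equation}
such that
\begin{equation}\label{model}
\E w\le1+O(\mathcal E),\qquad
\sum_{a\in\A}\E_aw\ge\big(\sqrt{h^*}+\sqrt{\kappa L\log k}\big)^2 .
\end{equation}
\end{theorem}

For a smooth function $G$ supported in $[1,3]$ and an integer $b$, put
\[
\Delta(x;q,b)=\frac1{\varphi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\overline\chi(b)\sum_n\theta(n)\chi(n)G(n/x).
\]

\begin{theorem}\label{T5}
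For every $\vartheta<21/40$ there is $\delta>0$ with the following property. If $\Pi$ is squarefree with no prime factor exceeding $x^\delta$, and $1\le Q_0\le x^{\delta/4}$, then uniformly in $\Pi$ and $b$
\begin{equation}\label{dist}
\sum_{q\mid\Pi,\ Q_0<q\le x^\vartheta}|\Delta(x;q,b)|\ll\frac{x(\log x)^5}{Q_0}.
\end{equation}
The implied constant depends only on $\vartheta$ and on bounds for $G$ and its derivatives.
\end{theorem}

Theorem \ref{T4} holds for every $\vartheta<1$. If \eqref{dist} were known for all $\vartheta<1$, our results would follow with $1/2$ in place of $21/80$.

\section{Lemmas}

We quote four known results. The first is Gallagher's theorem \cite[Theorem 7]{Ga}; see also \cite[Lemma 4.3]{MV}, and \cite[\S14]{Da} for the last assertion.

\begin{lemma}\label{gal}
There is an absolute $c>0$ such that, for $\exp(\sqrt{\log x})\le Q\le x^c$,
\[
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_1}}\max_{u\le x}
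\Big|\sum_{n\le u}\theta(n)\chi(n)-[q=1]u\Big|\ll x\exp\Big(-c\frac{\log x}{\log Q}\Big).
\]
Here $\chi_1$ is a possible exceptional real primitive character, depending only on $Q$. Its conductor is $\gg\log Q$ and has a prime factor $\gg\log_2Q$.
\end{lemma}

\begin{lemma}[{\cite[\S28]{Da}}]\label{ls}
We have
\[
\sum_{q\le Q}\frac q{\varphi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\max_{u\le x}\Big|\sum_{n\le u}\Lambda(n)\chi(n)\Big|
\ll(x+x^{5/6}Q+x^{1/2}Q^2)(\log xQ)^4 .
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma 3.1]{P1}}]\label{comb}
Let $1/10<\sigma<1/2$, and let $t_1,\dots,t_n\ge0$ have sum $1$. Then some $t_i\ge1/2+\sigma$, or some subsum lies in $(1/2-\sigma,1/2]$, or there are three of the $t_i$, each at least $2\sigma$, any two of which have sum at least $1/2+\sigma$.
\end{lemma}

For $p\nmid c$ let $\Kl(c;p)=p^{-1}\sum_{x_1x_2x_3\equiv c}e_p(x_1+x_2+x_3)$. The next lemma rests on the work of Weil and Deligne; see \cite[Section 6]{P1} and the appendix by Birch and Bombieri to \cite{FI}.

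\begin{lemma}\label{kl}
Let $p\nmid cc'$ and $\xi\in\mathbb Z$. Then $|\Kl(c;p)|\le3$ and
\begin{align*}
\sum_{l=1}^{p-1}\Kl(cl;p)e_p(\xi l)&\ll p^{1/2},\\
\sum_{l=1}^{p-1}\Kl(cl;p)\overline{\Kl(c'l;p)}e_p(\xi l)&\ll p^{1/2}(p,c-c',\xi)^{1/2}.
\end{align*}
\end{lemma}

\section{The contribution of the small primes}

For $S\subseteq\A$ and $s\ge0$ define
\[
\rho_S(n)=[n\equiv b_0\bmod W]\prod_{a\in S}[(n+a,P)=1],\qquad
M_s=s!\sum_{|S|=s}\E\rho_S .
\]
Put $r=\lfloor k^{1-4\varepsilon}\rfloor$.

\begin{lemma}\label{mom}
For $0\le s\le r$ we have
\[
M_s\ge W^{-1}e^{-O(r\log L)},\qquad
\Big(\frac{M_{s+1}}{VM_s}\Big)^{1/2}\ge\sqrt{h^*}-O(L^{1/2-\varepsilon}).
\]
\end{lemma}

\begin{proof}
For each $p\le h$ in turn, delete from $\A$ the least populated class modulo $p$. An admissible set of size $\gg h/\log h$ remains, so $\A$ has an admissible subset $S$ of size $s$. For this set
\[
\E\rho_S\ge\frac1W\prod_{p\le2r}\frac1p\prod_{2r<p\le z}\Big(1-\frac rp\Big),
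\]
which gives the first bound.

Let $n$ be uniformly distributed over the classes modulo $P$ with $n\equiv b_0\bmod W$, and let $Y$ count the $a\in\A$ with $(n+a,P)=1$. The mean of $Y$ is $h^*V$, and that of $Y(Y-1)\cdots(Y-s+1)$ is $WM_s$. Both are non-decreasing functions of the non-negative integer $Y$, so their covariance is non-negative. Hence $M_{s+1}\ge(h^*V-s)M_s$. Since $M_{s+1}\ge0$ and $s/V\ll L^{1-3\varepsilon}$, the second bound follows.
\end{proof}

\section{Proof of Theorem \ref{T4}}

\subsection*{The orthogonal system}
Call a prime $p\mid\Pi/P$ \emph{good} if the elements of $\A$ are distinct modulo $p$. For good $p$ put $m_p=\lfloor p/h\rfloor-1$. Choose disjoint sets $D_{p,a}$ $(a\in\A)$, each consisting of $m_p$ classes modulo $p$ and avoiding $-\A$. Define
\[
\xi_{p,a}(n)=\frac{[n\in D_{p,a}]}{m_p}-[p\mid n+a].
\]
For different $a$ these functions have disjoint supports. Moreover, for $a'\ne a$,
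\begin{equation}\label{local}
\begin{gathered}
\E\xi_{p,a}=\E_{a'}\xi_{p,a}=0,\qquad \E_a\xi_{p,a}=\frac1{p-1},\\
\E\xi_{p,a}^2=\frac{1+1/m_p}p,\qquad \E_{a'}\xi_{p,a}^2=\frac{1+1/m_p}{p-1}.
\end{gathered}
\end{equation}
Under each of $\E$ and $\E_a$, the residues of $n$ modulo different primes are independent.

Put
\[
J=\lfloor(1-5\varepsilon)\varepsilon^{-1}\log k\rfloor,\qquad t_j=(1+\varepsilon)^jk^{4\varepsilon-1}\quad(0\le j\le J),
\]
so that $t_J\le k^{-\varepsilon}\le\delta$ and $N^{t_0}\ge z^{L^{3\varepsilon}}$. For $1\le j\le J$ let $\mathcal D_j$ be the set of products of distinct good primes lying in $(N^{t_{j-1}},N^{t_j}]$, and let $\sigma_j=\sum_{d\in\mathcal D_j}1/d$.

By the fundamental lemma of the sieve, the number of $d\le X$ free of primes $p\le z$ is $(1+o(1))VX$, uniformly for $X\ge N^{t_0}$. Among these, the $d\le N^\delta$ which are not squarefree, or have a prime factor that is not good, have reciprocal sum $O(h^2L^2/z)$. Partial summation gives
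\begin{equation}\label{sigma}
\sigma_j=(1+o(1))V(t_j-t_{j-1})L\ge1 .
\end{equation}
Also, for any positive integer $d'\le N$,
\begin{equation}\label{coprime}
\sum_{d\in\mathcal D_j,\ (d,d')=1}\frac1d\ge\sigma_j\big(1-O(L^2/z)\big).
\end{equation}

A \emph{configuration} is a family $\bd=(d_a)_{a\in\A}$ of pairwise coprime elements of $\{1\}\cup\mathcal D_1\cup\dots\cup\mathcal D_J$. Its \emph{support} is $S(\bd)=\{a:d_a>1\}$. Its \emph{type} is $\bs=(s_1,\dots,s_J)$, where $s_j$ counts the $a$ with $d_a\in\mathcal D_j$. We write
\[
d=\prod_ad_a,\quad \xi_\bd=\prod_a\prod_{p\mid d_a}\xi_{p,a},\quad
s=\sum_js_j,\quad \bs!=\prod_js_j!,\quad \sigma^\bs=\prod_j\sigma_j^{s_j}.
\]

Fix $\kappa'=(\kappa+\vartheta/2)/2$, and put $r_j=\lfloor\kappa'/(Jt_j)\rfloor$ and $U=\lceil1/\varepsilon\rceil$. All the $r_j$ tend to infinity with $k$. Let $\mathcal B$ be the box of types with $r_j-U<s_j\le r_j$ for every $j$. A configuration with type in $\mathcal B$ has $s\le r$ and $d\le N^{\kappa'}$. For $\bs\in\mathcal B$ set
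\[
c_\bs=U^{-J/2},\qquad \lambda_\bs=c_\bs\Big(\frac{\bs!}{M_s\sigma^\bs}\Big)^{1/2},
\]
and let $c_\bs=\lambda_\bs=0$ otherwise. Thus $\sum c_\bs^2=1$. Define
\begin{equation}\label{f}
f=\sum_\bd\lambda_{\bs(\bd)}\,\rho_{S(\bd)}\,\xi_\bd .
\end{equation}

\subsection*{The two averages}
The $\xi_\bd$ are orthogonal under $\E$ and independent of $n\bmod P$. For $d\le N$ we have $\E\xi_\bd^2=(1+O(hL/z))/d$. A set of size $s$ can be divided among the $J$ scales according to $\bs$ in $s!/\bs!$ ways. Dropping the coprimality condition, we obtain
\begin{equation}\label{norm}
\E f^2\le(1+O(\mathcal E))\sum_\bs\lambda_\bs^2\frac{M_s\sigma^\bs}{\bs!}=1+O(\mathcal E).
\end{equation}

Now fix $a\in\A$. The $\xi_\bd$ with $d_a=1$ remain orthogonal under $\E_a$, and satisfy $\E_a\xi_\bd^2\ge1/d$. For such a $\bd$ and any configuration $\bd'$, \eqref{local} shows that $\E_a\xi_\bd\xi_{\bd'}$ vanishes unless $\bd'$ agrees with $\bd$ away from $a$. In that case it equals $\E_a\xi_\bd^2/\varphi(d'_a)$.

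Fix $n\bmod P$ with $(n+a,P)=1$, so that $\rho_{S\cup\{a\}}(n)=\rho_S(n)$. Apply Bessel's inequality in the variable $n\bmod\Pi/P$, and then average over $n\bmod P$. Writing $\be_j$ for the $j$th unit vector, we get
\[
\E_af^2\ge\sum_{\substack{\bd:\ d_a=1\\ \bs=\bs(\bd)\in\mathcal B}}
\frac{\E\rho_{S(\bd)\cup\{a\}}}{Vd}
\bigg(\lambda_\bs+\sum_{j=1}^J\lambda_{\bs+\be_j}
\sum_{\substack{d'\in\mathcal D_j\\(d',d)=1}}\frac1{\varphi(d')}\bigg)^2 .
\]
Every term is non-negative. We use \eqref{coprime} for the sum over $d'$, and successively for the $s\le L$ non-trivial entries of $\bd$. Since $\sum_a\sum_{|S|=s,\,a\notin S}\E\rho_{S\cup\{a\}}=M_{s+1}/s!$, summation over $a$ yields
\begin{align}
\sum_a\E_af^2&\ge(1-O(\mathcal E))\sum_{\bs\in\mathcal B}\frac{M_{s+1}\sigma^\bs}{V\bs!}
\Big(\lambda_\bs+\sum_j\sigma_j\lambda_{\bs+\be_j}\Big)^2\notag\\
&=(1-O(\mathcal E))\sum_{\bs\in\mathcal B}
\bigg(c_\bs\sqrt{\frac{M_{s+1}}{VM_s}}+\sum_jc_{\bs+\be_j}\sqrt{\frac{(s_j+1)\sigma_j}V}\bigg)^2 .\label{key}
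\end{align}
The moments $M_s$ have cancelled from the second term in the bracket.

For $\bs\in\mathcal B$, \eqref{sigma} gives $(s_j+1)\sigma_j/V\ge(1-O(\varepsilon))\kappa'\varepsilon L/J$. Also $\sum_\bs c_\bs c_{\bs+\be_j}=1-1/U$. Apply Cauchy's inequality to \eqref{key} against the unit vector $(c_\bs)$, and use Lemma \ref{mom}. Since $hL\mathcal E=o(1)$ and $\varepsilon J\ge(1-6\varepsilon)\log k$, we obtain
\begin{equation}\label{lower}
\Big(\sum_a\E_af^2\Big)^{1/2}\ge\sqrt{h^*}+(1-O(\varepsilon))\sqrt{\kappa'L\log k}.
\end{equation}

\subsection*{Truncation}
The period of $\rho_S$ is too large for \eqref{shape}, so we use Brun's pure sieve. Let $T=\lfloor L^{1-2\varepsilon}\rfloor$ and
\[
\tilde\rho_S(n)=[n\equiv b_0\bmod W]\sum_{q\mid P/W,\ \omega(q)\le T}\mu(q)\Big[q\Bigm|\prod_{a\in S}(n+a)\Big].
\]
Let $\tilde f$ be given by \eqref{f} with $\tilde\rho$ in place of $\rho$, and take $w=\tilde f^2$.

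If exactly $v$ primes $p\mid P/W$ divide $\prod_{a\in S}(n+a)$, then $|\rho_S-\tilde\rho_S|^2\le4^v[v>T]\le2^{-T}8^v$. Both functions vanish unless $n\equiv b_0\bmod W$. Hence, for $|S|\le r$,
\[
\E(\rho_S-\tilde\rho_S)^2\le\frac{2^{-T}}W\prod_{p\le z}\Big(1+\frac{7r}p\Big)\le\frac{2^{-T}}We^{O(r\log L)}.
\]
Orthogonality and the first part of Lemma \ref{mom} give
\[
\E(f-\tilde f)^2\ll2^{-T}h^re^{O(r\log L)}\ll2^{-T/2}.
\]
Furthermore $\E_a(f-\tilde f)^2\ll L\,\E(f-\tilde f)^2$, because $\Pi/\varphi(\Pi)\ll L$. As $\kappa'>\kappa$ and $\varepsilon$ is small, \eqref{model} now follows from \eqref{norm}, \eqref{lower} and Minkowski's inequality.

It remains to verify \eqref{shape}. Put $\nu_p(n)=h^{-1}\sum_a[p\mid n+a]$ for $p\mid P/W$, and $\nu_p=(2h)^{-1}\sum_a|\xi_{p,a}|$ for good $p$. Let $\nu_p$ be uniform for all other $p$. These are probability measures. The term of $\tilde f$ indexed by $\bd$ and $q$ has period $Wqd$, and its absolute value is at most
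\[
\lambda_\bs W(2h)^{\omega(qd)}\prod_{p\mid Wqd}\nu_p(n).
\]
Here $\omega(qd)\le2L^{1-\varepsilon}$ and $\lambda_\bs^2\le We^{O(r\log L)}$. At most $h^{\omega(d)}$ configurations have a given product $d$.

Since $\nu_p\le1$, a product of two terms obeys a bound of the same kind, with the least common multiple of the two periods as its period. This multiple is at most $Wz^{2T}N^{2\kappa'}\le N^\vartheta$, and it arises from at most $3^{4L^{1-\varepsilon}}$ pairs of periods. Grouping terms by their period gives \eqref{shape}, with a constant $\exp(O(L^{1-\varepsilon}\log h))\le K$. \qed

\section{Preparation for the proof of Theorem \ref{T5}}

Sections 8 to 11 are independent of the sieve, and in them the letters of Sections 3, 6 and 7 are free for other uses. We may suppose that $\vartheta=21/40-2\eta$ with $0<\eta<10^{-3}$, and we take $\delta$ sufficiently small in terms of $\eta$.

We write $X\prec Y$ for $|X|\le x^{o(1)}Y$, and $X\lessapprox Y$ for $X\ll x^{O(\delta)}Y$. The notation $X\approx Y$ means $X\lessapprox Y\lessapprox X$. The letter $\psi$ denotes a fixed non-negative smooth function of compact support which majorizes the range under consideration. It is supported in $(0,\infty)$ when that range consists of positive numbers of a given order of magnitude. We often use the fact that $q\mid\Pi$ has a divisor in $(Xx^{-\delta},X]$ whenever $1\le X\le q$.

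Since $\Delta(x;q,b)=0$ if $(q,b)>1$, we may assume $(b,\Pi)=1$. For $q\mid\Pi$ put
\begin{equation}\label{u}
\fu_q(n)=\frac1{\varphi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\overline\chi(b)\chi(n)
=\prod_{p\mid q}\Big([n\equiv b\bmod p]-\frac{[p\nmid n]}{p-1}\Big).
\end{equation}
Then $|\fu_q|\le1$. Expanding the product shows that $\sum_{n^2\le3x}|\fu_q(n^2)|\prec x^{1/2}/q+1$, and there are $O(x^{1/3})$ higher prime powers up to $3x$. So we may replace $\theta$ by $\Lambda$ in \eqref{dist} at a cost $O(x^{9/10})$. The moduli $q\le x^{0.49}$ are then covered by Lemma \ref{ls} and partial summation. It suffices to show that the other moduli contribute $O(x^{1-\delta/4})$.

Apply Heath-Brown's identity \cite{HB} with the M\"obius variables at most $(3x)^{1/10}$, followed by a smooth dyadic partition of each variable. Separate the variables in $G$ by Mellin inversion, truncated at height $x^\delta$ with negligible error. This leaves $(\log x)^{O(1)}$ convolutions of at most $20$ sequences. These sequences are $\prec1$, and are supported at scales $N_i\ge1$ with $\prod N_i\asymp x$. Any of them with $N_i\gg x^{1/5}$ is \emph{smooth}, by which we mean that it has the form $\psi_i(n/N_i)$ with $\psi_i^{(j)}\prec x^{j\delta}$ for each fixed $j$.

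We use Lemma \ref{comb} with $\sigma=1/10+\eta$. If some $N_i\gg x^{3/5}$, Poisson summation shows that the sum of that factor against a primitive character modulo $q$ is negligible. Two cases remain:

\smallskip
\emph{Type II.} The convolution is $\alpha*\beta$, where $\alpha_m,\beta_n\prec1$ are supported on $m\asymp M$ and $n\asymp N$, with $MN\asymp x$ and $x^{2/5-\eta}\ll N\ll x^{1/2}$.

\emph{Type III.} The convolution consists of three smooth factors, at scales $N_1,N_2,N_3$, and a sequence $\alpha_m\prec1$ supported on $m\asymp M\ll x^{1/10}$.
\smallskip

For a convolution $F$ of either type we shall prove that
\begin{equation}\label{goal}
\sum_{q\mid\Pi,\ x^{0.49}<q\le x^\vartheta}\Big|\sum_nF(n)\fu_q(n)\Big|\prec x^{1-\delta/2}.
\end{equation}

\section{Sums of Type III}

Restrict to $q\sim Q$ and call the resulting sum $\Sigma$. For primitive $\chi\bmod q$, with Gauss sum $\tau(\chi)$, Poisson summation gives
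\[
\sum_n\chi(n)\psi_i(n/N_i)=\tau(\chi)\sum_{h\ne0}\overline\chi(h)\int\psi_i(tq/N_i)e(-ht)\,dt .
\]
The terms with $|h|>x^{2\delta}Q/N_i$ are negligible, and $t\ll N_i/Q$ in the integral. Fix the three integration variables, and let $l$ be the product of the three frequencies. Up to a negligible error,
\[
\Sigma\lessapprox\frac QH\sum_{q\sim Q,\ q\mid\Pi}\Big|\sum_{(m,q)=1}\alpha_m\sum_{0<|l|\le H}\gamma_lK_q(bl\overline m)\Big|,
\qquad H\approx\frac{Q^3M}x,
\]
where $\gamma_l\prec1$ does not depend on $q$, and
\[
K_q(c)=\frac1{q\varphi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\tau(\chi)^3\overline\chi(c)
=\prod_{p\mid q}K_p\big(c\,\overline{(q/p)}^{\,3}\big).
\]
Here $K_p(c)=\Kl(c;p)+1/(p(p-1))$ for $p\nmid c$, and $K_p(0)=0$.

Factor $q=rs$ with $r\approx R=x^{1/5}$. Cauchy's inequality in $s$ and $l$ gives
\[
\Sigma^2\lessapprox\frac{Q^3}{HR}\sum_{s,r,r',m,m'}
\Big|\sum_l\psi(l/H)K_{rs}(bl\overline m)\overline{K_{r's}(bl\overline{m'})}\Big| .
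\]
There are $\lessapprox RM$ quadruples with $mr^3=m'r'^3$, and for these the inner sum is $\prec H$.

For the others, apply Poisson summation modulo $\fq=s[r,r']\approx QR/(r,r')$. By Lemma \ref{kl}, the complete sum at frequency $\xi$ is $\prec\fq^{1/2}(g,\xi)^{1/2}$, where $g=(r,r')(s,mr^3-m'r'^3)$. The inner sum is therefore
\[
\prec\fq^{1/2}+H(g/\fq)^{1/2}\lessapprox(QR)^{1/2}+\frac{H\,(r,r')\,(s,mr^3-m'r'^3)^{1/2}}{(QR)^{1/2}}.
\]
Both greatest common divisors are $\prec1$ on average. Consequently
\[
\Sigma^2\lessapprox\frac{Q^4M}R+xQ^{3/2}R^{1/2}M+\frac{Q^{7/2}M^2}{R^{1/2}}
\ll x^{2-8\eta}+x^{2-1/80}+x^{2-1/16},
\]
which proves \eqref{goal} in this case.

\section{An exponential sum}

The next lemma is a form of Stadlmann's variant of the $q$-van der Corput method \cite{St1}. We interpret $e_\fm(u/v)$ as $e_\fm(u\overline v)$ if $(v,\fm)=1$, and as $0$ otherwise. For squarefree $d$, let $n^\dagger$ be the class modulo $d$ which is inverse to $n$ modulo each prime $p\mid d$ with $p\nmid n$, and is zero modulo the other primes of $d$.

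\begin{lemma}\label{exp}
Let $\fm\le x$ be squarefree, $(A,\fm)=1$, $B\in\mathbb Z$, and $1\le D,Y\le N\le x$. For any integers $A_d$ and any $|\gamma_y|\le1$,
\begin{multline*}
\sum_{d\sim D}\mu^2(d)\bigg|\sum_{0<|y|\le Y}\gamma_y\sum_n\psi\Big(\frac nN\Big)e_d(A_dyn^\dagger)\,
e_\fm\Big(\frac{Ay}{d(n+Bd)}\Big)\bigg|\\
\prec DN\Big(\frac{YD}N+\frac{Y^2}D+\frac{Y^2}\fm+\frac{Y^3}N+\frac{Y^3\fm}{ND}\Big)^{1/2}.
\end{multline*}
\end{lemma}

\begin{proof}
The terms with $(y,d)=w$ form a sum of the same shape, with $D/w$, $Y/w$, $Bw$ in place of $D$, $Y$, $B$, and with coprime variables. This substitution reduces the asserted bound by a factor of at least $w$. We may therefore assume $(y,d)=1$, now allowing $D\ge1/2$.

If $n\equiv cy\bmod d$, the factor $e_d(A_dyn^\dagger)$ depends only on $c$ and $d$. Apply Cauchy's inequality in $d$ and $c\bmod d$, and extend the sum to all positive $d$. The square of our sum is then $\ll D^2\sum_{y,y'}|S(y,y')|$, where
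\begin{multline*}
S(y,y')=\sum_k\ \sum_{\substack{yn'-y'n=kd\\(d,yy')=1}}
\psi\Big(\frac dD\Big)\psi\Big(\frac nN\Big)\psi\Big(\frac{n'}N\Big)
e_\fm\Big(\frac{AK}{(n+Bd)(n'+Bd)}\Big)[(d,\fm)=1]
\end{multline*}
and $K=k+B(y-y')$. By symmetry take $|y'|\le|y|$. Then $k\ll|y|N/D\le K_0$, where $K_0=YN/D\ge1$. Put $g=(y,y')$ and $I=gN/|y|\ge1$.

Remove the condition $(d,yy')=1$ by M\"obius inversion. For fixed $k$ and $e\mid yy'$, we are left with a sum $S_{k,e}$ over the lattice
\[
\Gamma=\{(n,n',d)\in\mathbb Z^3:\ yn'-y'n=kd,\ e\mid d\}.
\]
Trivially $S_{k,e}\ll ID$. We claim that also
\begin{equation}\label{lat}
S_{k,e}\prec(\fm,yy'K)(I+\fm)(1+D/\fm).
\end{equation}

Consider first the complete sum over $\Gamma/p\Gamma$, twisted by an additive character, for $p\mid\fm$ with $p\nmid yy'K$. This group is the plane $yn'-y'n=kd$ in $\mathbb F_p^3$. The forms $u=n+Bd$ and $u'=n'+Bd$ are coordinates on it, since $yu'-y'u=Kd$. The condition $p\nmid d$ removes one line. Up to $O(p)$ the complete sum is thus
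\[
\sum_{uu'\ne0}e_p\big(C\,\overline{uu'}+\xi u+\xi'u'\big),\qquad p\nmid C.
\]
This is $O(p)$, by Lemma \ref{kl} if $p\nmid\xi\xi'$ and by direct summation otherwise. At the remaining primes we use the bound $p^2$. Every twisted complete sum modulo $\fm$ is therefore $\prec\fm(\fm,yy'K)$.

The lattice $\Gamma$ has a basis $(y/g,y'/g,0)$, $(*,*,d_0)$ with $d_0\ge1$. On its real span, the weight is a compactly supported function of $n/N$ and $d/D$ with bounded derivatives. Put $I'=D/d_0$. In lattice coordinates, the Fourier transform of the weight at $(\xi_1,\xi_2)/\fm$ is
\[
\ll II'\big(1+I|\xi_1|/\fm\big)^{-2}\big(1+I'|\xi_2-\lambda\xi_1|/\fm\big)^{-2}
\]
for some real $\lambda$. Its sum over $\mathbb Z^2$ is $\ll(I+\fm)(D+\fm)$. Poisson summation now gives \eqref{lat}.

For each $\fm_1\mid\fm$, there are $O(1+K_0/\fm_1)$ values of $k$ with $(K,\fm)=\fm_1$. Use the trivial bound if $\fm_1>K_0$, and \eqref{lat} otherwise. Then
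\[
S(y,y')\prec ID+K_0(\fm,yy')(I+\fm)(1+D/\fm).
\]
Since $(\fm,yy')\le(\fm,g)(\fm,y/g)(\fm,y'/g)$, we have $\sum_{y,y'}(\fm,yy')\prec Y^2$ and $\sum_{y,y'}(\fm,yy')I\prec NY$. Hence
\[
\sum_{y,y'}|S(y,y')|\prec NYD+\frac{YN}D(NY+\fm Y^2)\Big(1+\frac D\fm\Big),
\]
and the lemma follows.
\end{proof}

\section{Sums of Type II. Completion of the proof of Theorem \ref{T5}}

We shall twice use the following remark. Suppose a sum of non-negative terms runs over pairs or triples of pairwise coprime integers up to $x$. At the cost of a factor $x^{o(1)}$, we may assume that the entries have their prime factors in fixed disjoint sets. Indeed, a random partition of the primes retains each term with probability $x^{-o(1)}$.

\subsection*{First step: dispersion}
Choose a divisor $s\in(x^\delta,x^{2\delta}]$ of each modulus $q$ in \eqref{goal}. By \eqref{u},
\[
\fu_q(n)=\fu_s(n)\sum_{eq'=q/s}\frac{\mu(e)}{\varphi(e)}[(n,e)=1][n\equiv b\bmod q'].
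\]
We fix $e$, at the cost of a logarithm, and absorb the coprimality to $e$ into $\alpha$ and $\beta$. Changing notation, factor $q'=rq$ with $r\le Nx^{-\eta}$, where either $q=1$ or $r>Nx^{-\eta-\delta}$. Restrict to $r\sim R$ and $q\sim Q$. Then $RQ\le x^\vartheta$, and either $Q=1$ or $R\approx Nx^{-\eta}$. In both cases $RQ^2\le x$. By the remark, we may take the primes of $s$, $r$ and $q$ from three disjoint sets.

Replace the absolute values by coefficients $|c_{r,s,q}|\le1$ and apply Cauchy's inequality in $r$ and $m$. It is then enough to prove that
\begin{equation}\label{disp}
\sum_r\sum_m\psi\Big(\frac mM\Big)\Big|\sum_{s,q,n}c_{r,s,q}\beta_n\fu_s(mn)[mn\equiv b\bmod rq]\Big|^2
\prec\frac{x^{1-\delta}N}R .
\end{equation}
Expand the square, with variables $s_i,q_i,n_i$ for $i=1,2$, and put $g=(q_1,q_2)$. The congruences force $n_2=n_1+\ell r$ with $\ell\ll N/R$ and $g\mid\ell$.

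By the divisor bound,
\[
Z:=\sum_{r,q_1,q_2}\big|\{m\asymp M,\ n\asymp N:\ mn\equiv b\bmod r[q_1,q_2]\}\big|\prec x .
\]
The terms with $\ell=0$ thus contribute $\prec x^{1+4\delta}$, which is acceptable.

Next suppose that $\ell\ne0$ and $g>x^{5\delta}$. Let $w_g(n)$ count the multiples $q$ of $g$ in our range for which $n\equiv b\bmod q$, and use
\[
2w_g(mn_1)w_g(mn_2)\le w_g(mn_1)^2+w_g(mn_2)^2 .
\]
There are $O(N/(Rg))$ possible $\ell$, and each pair $q_1,q_2$ has $\prec1$ common divisors. So these terms contribute $\prec x^{4\delta}\cdot x^{-5\delta}(N/R)Z$, which is also acceptable.

\subsection*{Second step: Poisson summation}
In the remaining terms write $gq_i$ for $q_i$ and $n$ for $n_1$. Put $\fq=rq_1q_2$ and $t=g[s_1,s_2]\le x^{9\delta}$, so that $(t,\fq)=1$. The sum over $m$ is empty unless
\begin{equation}\label{units}
(n,rq_1)=(n+\ell r,q_2)=1 .
\end{equation}
In that case $m$ runs over the class $m_0\bmod\fq$ given by
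\[
m_0\equiv b\overline n\bmod rq_1,\qquad m_0\equiv b\,\overline{(n+\ell r)}\bmod q_2,
\]
and it carries the weight $\Omega(m)=\fu_{s_1}(mn_1)\fu_{s_2}(mn_2)[mn\equiv b\bmod g]$, of period $t$. The sum over $m$ equals
\begin{equation}\label{poi}
\sum_he_\fq(hm_0\overline t)\sum_{j\bmod t}\Omega(j)e_t(hj\overline\fq)\int\psi\Big(\frac{\xi t\fq}M\Big)e(-h\xi)\,d\xi .
\end{equation}

Each $\fu_p(mn_i)$ has mean zero over $m\bmod p$. So the term $h=0$ vanishes unless $s_1=s_2=s$. If $p\nmid n_1n_2$, the mean of $\fu_p(mn_1)\fu_p(mn_2)$ is $p^{-1}([p\mid n_1-n_2]-1/(p-1))$, and otherwise it is zero. The term $h=0$ is therefore
\[
\ll\frac M{g\fq}\cdot\frac{(s,\ell)}{s\varphi(s)}.
\]
The second factor sums to $\prec x^{-\delta}$ over $s>x^\delta$. Summing over the other variables gives $\prec x^{1-\delta}N/R$, as required.

The terms with $|h|>H:=x^{10\delta}RQ^2/M$ are negligible. We may thus assume $H\ge1$. This excludes $Q=1$, and so
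\begin{equation}\label{H}
R\approx Nx^{-\eta},\qquad 1\le H\lessapprox x^{2\vartheta-1+\eta}=x^{1/20-3\eta}.
\end{equation}
In \eqref{poi} we have $\xi\lessapprox M/(RQ^2)$. Fix $\xi,\ell,g,s_1,s_2,j$ and the class of $\fq$ modulo $t$. Then $\gamma_h=e_t(hj\overline\fq)e(-h\xi)$ depends only on $h$, and $\beta'_{r,n}=\beta_n\overline{\beta_{n+\ell r}}\,\Omega(j)\prec1$ depends only on $r$ and $n$. The non-zero frequencies contribute $\lessapprox(N/R)(M/(RQ^2))\sup T$ to \eqref{disp}, where
\[
T=\sum_{r,q_1,q_2}\Big|\sum_n\beta'_{r,n}\sum_{0<|h|\le H}\gamma_he_\fq(hm_0\overline t)\Big|
\]
and $n$ satisfies \eqref{units}. As $\delta$ is small in terms of $\eta$, it remains to show that
\begin{equation}\label{T}
T\lessapprox RQ^2Nx^{-\eta/2}.
\end{equation}

\subsection*{Third step: the non-zero frequencies}
Put $V=Hx^\eta$. Since $Q^2\approx HM/R$ and $M\gg N$, we have $V\lessapprox Q^2$. We can therefore factor
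\[
r=dr',\quad d\approx D=x^{3/10},\qquad q_i=u_iv_i,\quad v_i\approx V^{1/2}.
\]
By the remark, we may take the primes of $v_1$ and $v_2$ from disjoint sets.

Apply Cauchy's inequality in $d,r',u_1,u_2,n$, which take $\lessapprox X:=RQ^2N/V$ values, and insert $\psi(n/N)$. By positivity we may drop the condition $(n,d)=1$, defining $m_0\equiv bn^\dagger\bmod d$. The rest of \eqref{units} is retained. Expand the square, with variables $h,v_1,v_2$ and $h',v_1',v_2'$, and put
\[
v=v_1v_2,\quad v'=v_1'v_2',\quad y=\frac{hv'-h'v}{(v,v')},\quad \fm=r'u_1u_2[v,v'].
\]
The equation $y=0$ has $\lessapprox HV$ solutions. They contribute $\lessapprox X^2HV=X^2V^2x^{-\eta}$ to $T^2$.

For the other terms, $0<|y|\le Y$ with $Y\approx HV$. Given $v$ and $v'$, the value of $y$ determines $h$ modulo $v/(v,v')$, so each $y$ arises $\lessapprox(v,v')$ times. Choose $B$ with
\[
B\equiv0\bmod r'u_1[v_1,v_1'],\qquad B\equiv\ell r'\bmod u_2[v_2,v_2'].
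\]
These two moduli are coprime, and $B$ does not depend on $d$. The product of the first exponential and the conjugate of the second is
\[
e_d\big(b\,\overline{t\fm}\,yn^\dagger\big)\,e_\fm\Big(\frac{b\overline t\,y}{d(n+Bd)}\Big),
\]
where our convention for $e_\fm$ accounts exactly for the retained coprimality conditions.

For fixed $r',u_i,v_i,v_i'$ we may now apply Lemma \ref{exp}, after a dyadic subdivision of $d$. By \eqref{H},
\[
Y\lessapprox x^{1/10-5\eta},\qquad
x^{1/5}\lessapprox\frac{MH}D\lessapprox\fm\lessapprox\frac{MY}D .
\]
Since $N\gg x^{2/5-\eta}$, the five terms in the lemma satisfy
\begin{gather*}
\frac{YD}N\lessapprox x^{-4\eta},\qquad \frac{Y^2}D+\frac{Y^3}N\lessapprox x^{-1/10},\qquad
\frac{Y^2}\fm\lessapprox x^{-10\eta},\\
\frac{Y^3\fm}{ND}\lessapprox\frac{Y^4M}{ND^2}\lessapprox x^{-18\eta}.
\end{gather*}
The sum over $d,y,n$ is thus $\lessapprox(v,v')DNx^{-2\eta}$. Since $\sum_{v,v'}(v,v')\lessapprox V^2$, the terms with $y\ne0$ contribute $\lessapprox X^2V^2x^{-2\eta}$ to $T^2$. Hence $T\lessapprox XVx^{-\eta/2}$, which is \eqref{T}. This establishes \eqref{goal} and Theorem \ref{T5}. \qed

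\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

We return to the notation of Section 3, with $\vartheta<21/40$ and with $\delta$ given by Theorem \ref{T5}. Fix a smooth $\Psi\ge0$ supported in $[1,2]$ with $\int\Psi=1$.

\begin{lemma}\label{trans}
If $w\ge0$ satisfies \eqref{shape} and $a\in\A$, then
\begin{align*}
\frac1N\sum_n\Psi(n/N)w(n)&=\E w+O(\mathcal E),\\
\frac1N\sum_n\Psi(n/N)w(n)\theta(n+a)&=(1+O(\mathcal E))\E_aw+O(\mathcal E).
\end{align*}
\end{lemma}

\begin{proof}
We have $\sum_{n\bmod q}|F_q(n)|\le K$, so the error in the first formula is $O(KN^{\vartheta-1})$.

For the second, put $G(u)=\Psi(u-a/N)$. Every prime $m\in(N,3N]$ is coprime to $\Pi$, and for $(m,\Pi)=1$ we have
\[
w(m-a)=\sum_{q'\mid\Pi}\ \sideset{}{^*}\sum_{\chi\bmod q'}\widehat w(\chi)\chi(m),\qquad
\widehat w(\chi)=\E_a\big(w(n)\overline\chi(n+a)\big).
\]
As $w\ge0$, we have $|\widehat w(\chi)|\le\E_aw$. The exceptional character does not occur, by the choice of $B$. Lemma \ref{gal} and partial summation show that the conductors $q'\le Q_0$ contribute
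\[
\big(1+O(\exp(-cL^{\varepsilon/2}))\big)\E_aw .
\]

The function $F_q$ contributes to $\widehat w(\chi)$ only if $q'\mid q$. The conductors $q'>Q_0$ therefore contribute
\[
\frac1N\sum_q\sum_{\substack{b\bmod q\\(b,q)=1}}F_q(b-a)
\sum_{q'\mid q,\ q'>Q_0}\frac{\Delta(N;q',b)}{\varphi(q/q')}.
\]
By \eqref{shape}, each sum over $b$ is bounded by $K$ times an average in which $b-a\bmod\Pi$ has the distribution $\prod_{p\mid\Pi}\nu_p$. This distribution is the same for all $q$. By Theorem \ref{T5} and \eqref{par}, the total is
\[
\ll\frac{KL}N\max_b\sum_{q'\mid\Pi,\ Q_0<q'\le N^\vartheta}|\Delta(N;q',b)|\ll\frac{KL^6}{Q_0}\ll\mathcal E .\qedhere
\]
\end{proof}

Given $\kappa<21/80$, choose $\kappa<\kappa_1<\kappa_2<\vartheta/2<21/80$, and take the weight of Theorem \ref{T4} with $\kappa_2$ in place of $\kappa$. The maximum of $\sum_a\theta(n+a)$ is at least its average with respect to $\Psi(n/N)w(n)$. By Lemma \ref{trans} and \eqref{model}, this average is at least
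\[
(1-O(\mathcal E))\big(\sqrt{h^*}+\sqrt{\kappa_2L\log k}\big)^2-O(h\mathcal E).
\]
Since $hL\mathcal E=o(1)$, we conclude that, under \eqref{range} and \eqref{W},
\begin{equation}\label{final}
\max_{N<n\le2N}\sum_{a\in\A}\theta(n+a)\ge\big(\sqrt{h^*}+\sqrt{\kappa_1L\log k}\big)^2 .
\end{equation}

With $W=1$ this gives \eqref{main2}, for $c=\varepsilon/4$. If $h\le L\log^2L$, then $\log k\ge(1-o(1))\log h$, and \eqref{main1} follows on dividing \eqref{final} by $\log3N$. If $h>L\log^2L$, the prime number theorem shows that $\pi_\A(n)$ has mean $(1+o(1))h/L>\log h$ on $(N,2N]$. This proves Theorem \ref{T2}.

If $\A$ is admissible, let $W$ be the product of the primes $p\le L^{1-2\varepsilon}$ other than $B$. Then \eqref{W} holds for a suitable $b_0$, and Mertens' theorem gives $h^*=(1-2\varepsilon+o(1))e^\gamma h\log L$. Take $\varepsilon$ so small that $(1-2\varepsilon)e^\gamma>\kappa_0$. Dividing \eqref{final} by $\log3N$ proves Theorem \ref{T3}.

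Finally, given $C>80/21$, choose $1/C<\kappa<21/80$ and apply \eqref{main1} to $\A=\{1,\dots,\lfloor e^{Cm}\rfloor\}$. For large $m$ we have $\kappa\log\lfloor e^{Cm}\rfloor\ge m+1$, and Theorem \ref{T1} follows. \qed

\end{document}
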